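\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\cL{\mathcal L}
\newcommand\Jack{\mathsf{Jack}}
\newcommand\Mom{\mathsf{Moment}}
\newcommand\Int{\mathsf{Integral}}
\newcommand\Ker{\mathsf{Kernel}}
\newcommand\Dys{\mathsf{Dyson}}
\newcommand\Tay{\mathsf{Taylor}}
\newcommand\Per{\mathsf{Permanent}}
\newcommand\sP{\#\mathrm P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}

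\begin{document}
\title{Hardness of Jack Polynomials and Orbital Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complexity of evaluating Jack polynomials with a fixed
parameter $\theta=\beta/2$, and the associated integrals of
Harish-Chandra--Itzykson--Zuber type. At $\theta=1$ both are given by
determinants. By expanding Jack polynomials and their eigenoperators at a
shifted argument, we reduce the permanent to both problems for every other
positive rational $\theta$. Exact evaluation of Jack polynomials at positive
rational points is therefore $\sP$-hard, and so is computing the integral to
a prescribed number of digits. Arithmetic circuits of polynomial size for
these polynomials would give $\mathrm{VP}=\mathrm{VNP}$. The result covers
zonal polynomials and the orbital integrals over the orthogonal and
symplectic groups. Unless $\mathrm{FP}=\sP$, they have no efficiently
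computable determinantal or Pfaffian formula.
\end{abstract}

\maketitle

\section{Introduction}

Integrals over conjugation orbits are a common tool in random matrix theory,
multivariate statistics, and harmonic analysis. Over the unitary group they
can be evaluated. The formula of Harish-Chandra \cite{HC} and
Itzykson--Zuber \cite{IZ} expresses the integral of
$\exp\tr(AUBU^*)$ through determinants, and the corresponding spherical
polynomials are Schur polynomials. For real symmetric matrices the analogous
objects are the zonal polynomials and the integral
\begin{equation}\label{eq:orth}
    \int_{O(N)}\exp\tr\bigl(AOBO^{\mathsf T}\bigr)\,dO,
\end{equation}
which governs the eigenvalue density of a real Wishart matrix \cite{James}.
It is a long-standing problem to find a comparable formula for them, or any
algorithm that evaluates them in polynomial time.

This paper shows that, under the standard hypotheses of complexity theory,
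no such formula or algorithm exists. Both objects are as hard to evaluate as
the permanent. The same holds for their analogues at every positive rational
inverse temperature $\beta\neq2$.

\subsection*{The functions and their matrix realization}

Fix a rational number $\theta=\beta/2>0$. Let $P_\mu$ be the monic Jack
symmetric function with parameter $\alpha=1/\theta$, and let $Q_\mu$ be the
dual basis, so that $Q_\mu$ is a positive multiple of $P_\mu$. The standard
facts that we use are listed in Appendix~\ref{app:tech}. We write $l(\mu)$
for the length of a partition $\mu$, and set
\[
    c(i,j):=j-1-\theta(i-1),
    \qquad
    (u)_\mu:=\prod_{(i,j)\in\mu}\bigl(u+c(i,j)\bigr).
\]

\begin{definition}\label{df:moments}
For $a,b\in\CC^N$, the orbital moments and the orbital integral are
\[
    M_{N,k}(a,b):=\sum_{|\mu|=k,\ l(\mu)\leq N}
        \frac{P_\mu(a)Q_\mu(b)}{(N\theta)_\mu},
    \qquad
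    I_N(a,b):=\sum_{k\geq0}M_{N,k}(a,b).
\]
\end{definition}

The function $I_N$ is symmetric under $a\leftrightarrow b$, and is also known
as the multivariate Bessel function. Let $A$ and $B$ be the diagonal matrices
with real diagonals $a$ and $b$. For $\theta=\frac12,1,2$, the value
$I_N(a,b)$ is the Haar average of $\exp\operatorname{Re}\tr(AUBU^*)$ over
$O(N)$, $U(N)$, $Sp(N)$, respectively \cite[Section~4]{OO}. For
$\theta=\frac12$, the $P_\lambda$ are the zonal polynomials up to explicit
factors.

\begin{definition}\label{df:problems}
In the following problems, $N$, $k$, $m$ and the parts of $\lambda$ are
written in unary. Rational numbers are written in binary.
\begin{enumerate}
\item $\Jack_\theta$: given $\lambda$ with $l(\lambda)\leq N$ and
$x\in\QQ^N$, compute $P_\lambda(x)$.
\item $\Mom_\theta$: given $k$, $a\in\QQ^N$, and $b\in\ZZ_{\geq0}^N$ in
unary, compute $M_{N,k}(a,b)$.
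\item $\Int_\theta$: given $m$ and rational $a,b\in[-1,1]^N$, compute
$I_N(a,b)$ with error at most $2^{-m}$.
\end{enumerate}
\end{definition}

\subsection*{Earlier work and the structural obstacle}

The search for an analogue of the unitary formula has produced recursive
integral representations \cite{GK,BE}. For $\beta=4$ it has also produced
finite sums over all permutations \cite{BH}. These sums already resemble
permanents, but they give no lower bound. On the algorithmic side, the
methods of Demmel--Koev \cite{DK} and Koev--Edelman \cite{KE} pass through
tables indexed by partitions, whose size is superpolynomial in the degree.

The closest lower bound is due to Curticapean, Limaye, and Srinivasan
\cite{CLS}. They proved VNP-hardness of certain monomial symmetric
polynomials, which is the degenerate case $\theta=0$. Hardness is also known
for immanants \cite{Cur} and for Kostka and Littlewood--Richardson
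coefficients \cite{Nar}. Conditional formula lower bounds for Schur
polynomials were obtained by Taylor expansion in \cite{CKL}. We know of no
earlier $\sP$-hardness or VNP-hardness result for the evaluation problem at
a fixed $\theta>0$.

The obstacle is symmetry. The functions depend only on unordered lists of
eigenvalues, so they offer no evident place for the $n^2$ entries of a
matrix. We get around this with an idea from the work of Li, Keating, and
Prause \cite{LKP} on lecture hall tableaux. Building on an identity of
Corteel and Kim \cite{CK}, they evaluate a Schur polynomial at shifted
arguments $a+u_i$, and write its eigenoperators in the variables $u_i$. A
single polynomial then gives access to a whole family of observables. The
Jack form of that shift identity is the binomial formula of Okounkov and
Olshanski \cite{OO}.

We use the shift twice. It turns Jack polynomials into orbital moments, and
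it turns the eigenoperators hidden in those moments into powers of the
generator of Dyson Brownian motion. This generator is a local operator.
Hence the jets of one polynomial at $n$ different points act as $n$
independent inputs, and they can carry the rows of a matrix. We also borrow
the method of Bl\"aser and Jindal \cite{BJ} for treating elementary
symmetric polynomials as free variables.

\subsection*{Main results and their meaning}

Let $\theta\neq1$ be a positive rational number. We obtain the following.

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \emph{Exact evaluation.}
By Theorem~\ref{thm:main}, the problems $\Jack_\theta$ and $\Mom_\theta$ are
$\sP$-hard. The first remains hard when all $x_i$ lie in
$[\frac12,\frac32]$.

\item \emph{Numerical evaluation.}
By the same theorem, $\Int_\theta$ is $\sP$-hard, even for simple spectra.
Corollary~\ref{cor:classical} specializes this to \eqref{eq:orth} and to its
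symplectic analogue.

\item \emph{Algebraic formulas.}
If the polynomials $P_\lambda(x_1,\ldots,x_N)$, or the moments $M_{N,k}$,
have arithmetic circuits of polynomial size, then
$\mathrm{VP}=\mathrm{VNP}$. In particular, the Jacobi--Trudi identity has no
Jack analogue of polynomial size unless these classes coincide.

\item \emph{A dichotomy.}
At $\theta=1$ all three problems are solvable in polynomial time
(Proposition~\ref{prop:unitary}). This determines their complexity at every
positive rational parameter.
\end{enumerate}

The proof also explains why $\theta=1$ is special. The reduction produces
the power $V^\theta$ of the Vandermonde determinant. An even power gives a
permanent. A non-integer power has a branch point, which lets us bind
several particles into one until the power becomes even. An odd power gives
only a determinant, but Jack duality exchanges $\theta$ with $1/\theta$.
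Only $\theta=1$ escapes all three mechanisms.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:shift} passes from Jack polynomials to orbital moments and
then to Dyson's operator (Theorem~\ref{thm:dyson}).
Section~\ref{sec:fusion} extracts powers of the Vandermonde determinant and
reaches the permanent (Theorem~\ref{thm:per}). Section~\ref{sec:hard}
assembles the hardness theorem. Appendix~\ref{app:tech} collects the cited
facts and a lifting lemma, and Appendix~\ref{app:examples} works out two
examples.

\section{The Shifted Generating Function and Dyson's Operator}
\label{sec:shift}

In this section we show that an algorithm for Jack polynomials computes
orbital moments, and that orbital moments compute powers of Dyson's
operator. Both steps rest on an expansion at the point $1^N$. The section
ends with Theorem~\ref{thm:dyson}.

Apart from $\Int_\theta$, each of our problems has \emph{discrete} inputs
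and \emph{coefficient} inputs, and its output is a polynomial in the latter.
The coefficient inputs of $\Jack_\theta$ and $\Mom_\theta$ are $x$ and $a$.

\begin{definition}\label{df:reduction}
We write $\mathsf A\leq\mathsf B$ if $\mathsf A$ is solved by a
polynomial-time algorithm with an oracle for $\mathsf B$ that handles the
coefficient inputs only through additions, multiplications, and oracle
calls. The constants, the sequence of operations, and the discrete parts of
the queries must depend only on the discrete inputs.
\end{definition}

This relation is transitive. It transfers both polynomial-time algorithms
and circuits of polynomial size from $\mathsf B$ to $\mathsf A$.

We repeatedly use \emph{interpolation} in the following sense. Suppose that
$A(s)$ is a rational function, that $D\in\QQ[s]$ is known and nonzero, and
that $DA$ is a polynomial of degree at most $d$. Then the values of $A$ at
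$d+1$ rational points where $D\neq0$ determine $DA$ linearly. They therefore
also determine the Laurent coefficients of $A$ at $0$ and at $\infty$. Every
reduction below consists of boundedly many nested interpolations, together
with arithmetic on polynomials and truncated power series of polynomial
degree. All intermediate numbers thus have polynomial length.

A rational vector is called \emph{small} if it is given as $v/d$, where
$v\in\ZZ_{\geq0}^n$ and $d\geq1$ are written in unary.

\begin{lemma}\label{lem:jack}
We have $\Mom_\theta\leq\Jack_\theta$.
\end{lemma}

\begin{proof}
Sort $b$ so that it is a partition. For an integer $L\geq0$, the binomial
formula \eqref{eq:binomial} gives
\begin{equation}\label{eq:shift}
    [\epsilon^k]\,
    \frac{P_{Lb}(1+\epsilon a_1,\ldots,1+\epsilon a_N)}{P_{Lb}(1^N)}
    =\sum_{|\mu|=k,\ l(\mu)\leq N}
    \frac{P^*_\mu(Lb)\,Q_\mu(a)}{(N\theta)_\mu}.
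\end{equation}
The denominator on the left is an explicit positive number. The numerator
has degree at most $L|b|$ in $\epsilon$, so the left side is found by
interpolation. Since $P^*_\mu$ has top homogeneous component $P_\mu$, the
right side is a polynomial in $L$ of degree at most $k$, and its coefficient
of $L^k$ is $M_{N,k}(a,b)$. Interpolate at $L=0,\ldots,k$.
\end{proof}

We record a consequence of \eqref{eq:shift}. For $b=1^N$ we have
$P_{Lb}(x)=\prod_ix_i^L$, and hence
\begin{equation}\label{eq:ones}
    M_{N,k}(a,1^N)=\frac{(a_1+\cdots+a_N)^k}{k!}.
\end{equation}

A \emph{specialization} $\rho$ of the ring of symmetric functions is given
by the values $p_r(\rho)$ of the power sums. For a number $\kappa$, define
$\kappa\cdot\rho$ by $p_r(\kappa\cdot\rho)=\kappa\,p_r(\rho)$. A vector is
regarded as a specialization in the usual way.

\begin{definition}\label{df:kernel}
For specializations $\rho$ and $\rho'$, set
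\[
    K^\theta_k(u;\rho,\rho')
    :=\sum_{|\mu|=k}\frac{P_\mu(\rho)Q_\mu(\rho')}{(u)_\mu},
    \qquad
    D^\theta_k(u):=\prod_{i,j=1}^k\bigl(u+c(i,j)\bigr).
\]
The problem $\Ker_\theta$ has discrete inputs $k$ in unary, $\kappa\in\QQ$,
and a small vector $x\in\QQ^n$. Its coefficient inputs are
$p_1(\rho),\ldots,p_k(\rho)$. Its output is the polynomial
$D^\theta_k(u)K^\theta_k(u;\rho,\kappa\cdot x)$ in $u$, which has degree at
most $k^2$.
\end{definition}

\begin{lemma}\label{lem:kernel}
We have $\Ker_{1/\theta}\leq\Ker_\theta\leq\Mom_\theta$.
\end{lemma}

\begin{proof}
We begin with the second relation. By homogeneity we may assume that $x$ is
an integer vector. The output has degree at most $k$ in $\kappa$, so it is
enough to treat $\kappa=0,\ldots,k$. For these values, $\kappa\cdot x$ is
the vector $x$ repeated $\kappa$ times. By Lemma~\ref{lem:lift}, it is also
enough to treat the case where $\rho$ is a vector $a\in\QQ^k$.

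For $N\geq kn$, pad both vectors with zeros to length $N$. Every partition
of $k$ has at most $N$ parts, so
\[
    K^\theta_k(N\theta;a,\kappa\cdot x)=M_{N,k}(a,\kappa\cdot x),
    \qquad D^\theta_k(N\theta)>0.
\]
Interpolation at $k^2+1$ consecutive values of $N$ gives the output.

For the first relation, transposing $\mu$ turns $(u)_{\mu'}$ with parameter
$1/\theta$ into $(-\theta)^{-k}(-\theta u)_\mu$ with parameter $\theta$.
Together with the duality \eqref{eq:duality}, this gives
\[
    K^{1/\theta}_k(u;\rho,\rho')
    =(-\theta)^kK^\theta_k
    \bigl(-\theta u;\,(-\theta^{-1})\cdot\rho,\,(-\theta^{-1})\cdot\rho'\bigr).
\]
Likewise $D_k^{1/\theta}(u)=(-\theta)^{-k^2}D_k^\theta(-\theta u)$. Thus one
call to $\Ker_\theta$ suffices.
\end{proof}

We now turn to the eigenoperators. Fix $n$, and let $\Lambda_n^*$ be the
algebra of polynomials in $\lambda_1,\ldots,\lambda_n$ that are symmetric in
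the variables $\lambda_i-\theta i$. For $f\in\Lambda^*_n$, define an
operator $f^\sharp$ on symmetric polynomials in $x_1,\ldots,x_n$ by
\[
    f^\sharp P_\lambda=f(\lambda)P_\lambda .
\]
The map $f\mapsto f^\sharp$ is an algebra homomorphism. We study these
operators in the shifted variables $y_i:=x_i-1$.

\begin{lemma}\label{lem:degree}
Let $f\in\Lambda_n^*$ have degree at most $d$, and let $F$ be a symmetric
polynomial that is homogeneous of degree $m$ in $y$. Then all nonzero
homogeneous components of $f^\sharp F$ in $y$ have degrees in $[m-d,m]$.
\end{lemma}

\begin{proof}
The polynomial $F$ is a combination of $P_\lambda(x)$ with
$|\lambda|\leq m$, which gives the upper bound.

For the lower bound, let $\phi_\mu(F)$ be the coefficient of
$Q_\mu(y)/(n\theta)_\mu$ in $F$. By \eqref{eq:binomial},
$\phi_\mu(P_\lambda)=P_\lambda(1^n)P^*_\mu(\lambda)$. Expand
\[
    fP^*_\mu=\sum_{|\nu|\leq|\mu|+d}t_\nu P^*_\nu .
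\]
Then $\phi_\mu\circ f^\sharp=\sum_\nu t_\nu\phi_\nu$, because the two sides
agree on every $P_\lambda$. If $|\mu|<m-d$, each $\phi_\nu$ in this sum
vanishes on $F$.
\end{proof}

Let $C_m(\mu)$ be the $m$th power sum of the numbers $c(i,j)$,
$(i,j)\in\mu$. Let $\mathsf h_r(\mu)$ be their complete homogeneous
symmetric polynomial of degree $r$. Dyson's operator is
\begin{equation}\label{eq:dyson}
    \cL:=\frac12\sum_{i=1}^n\partial_i^2
    +\theta\sum_{i\neq j}\frac1{y_i-y_j}\,\partial_i,
    \qquad \partial_i:=\frac{\partial}{\partial y_i}.
\end{equation}
It preserves symmetric polynomials and lowers their degree by two.

\begin{lemma}\label{lem:leading}
The function $\mathsf h_r$ belongs to $\Lambda^*_n$ and has degree at most
$2r$. The component of $\mathsf h_r^\sharp$ that lowers the degree in $y$ by
$2r$ is $\cL^r/r!$.
\end{lemma}

\begin{proof}
Let $S_m$ be a polynomial of degree $m+1$ with $S_m(z+1)-S_m(z)=z^m$.
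Summing along rows gives
\[
    C_m(\mu)=\sum_{i=1}^n
    \bigl[S_m(\mu_i-\theta(i-1))-S_m(-\theta(i-1))\bigr].
\]
So $C_m\in\Lambda_n^*$, with degree at most $m+1$. Now expand
$\mathsf h_r$ in products $C_{\pi_1}C_{\pi_2}\cdots$ over partitions $\pi$
of $r$. Such a product has degree at most $r+l(\pi)$. Hence
$\mathsf h_r-C_1^r/r!$ has degree less than $2r$, and by
Lemma~\ref{lem:degree} it does not contribute to the component in question.

Finally, substitute $x_i=1+y_i$ in formula \eqref{eq:LB} for $C_1^\sharp$.
The result is $\cL$ plus terms that lower the degree by at most one.
\end{proof}

For a polynomial $G$ in one variable, write
$\Pi_G(y):=\prod_{j=1}^nG(y_j)$. The problem $\Dys_\theta$ asks for
$(\cL^r\Pi_G)(b)$. Its discrete inputs are a small vector $b\in\QQ^n$,
together with $r$ and a bound $g$ on $\deg G$, both in unary. Its
coefficient inputs are the coefficients of $G$.

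\begin{theorem}\label{thm:dyson}
For every positive rational $\theta$,
\[
    \Dys_\theta\leq\Ker_\theta\leq\Mom_\theta\leq\Jack_\theta .
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:jack} and \ref{lem:kernel}, only the first relation
remains. We first compute $(\mathsf h_r^\sharp\Pi_G)(x)$ for a small vector
$x$.

Suppose that $G(0)=1$, and define $\rho_G$ by
$\theta\sum_{m\geq1}p_m(\rho_G)z^m/m=\log G(z)$. The Cauchy identity
\eqref{eq:cauchy} gives $\Pi_G(x)=\sum_\mu P_\mu(x)Q_\mu(\rho_G)$. Moreover,
at $u=\infty$,
\[
    \frac1{(u)_\mu}=\sum_{r\geq0}(-1)^r\mathsf h_r(\mu)\,u^{-|\mu|-r}.
\]
Since $\Pi_G$ has degree at most $ng$, it follows that
\begin{equation}\label{eq:hr}
    (\mathsf h_r^\sharp\Pi_G)(x)
    =(-1)^r\sum_{k=0}^{ng}[u^{-k-r}]\,K^\theta_k(u;\rho_G,x).
\end{equation}
The right side is available from $\Ker_\theta$.

For a general $G$, let $G_s$ be obtained by changing its constant term to
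$s$. Then $(\mathsf h_r^\sharp\Pi_{G_s})(x)$ has degree at most $n$ in $s$.
For $s=1,\ldots,n+1$ it equals $s^n(\mathsf h_r^\sharp\Pi_{G_s/s})(x)$,
which is given by \eqref{eq:hr}. Interpolate, and evaluate at $s=G(0)$.

Now set $G^{(\epsilon)}(z):=G((z-1)/\epsilon)$. By
Lemmas~\ref{lem:degree} and \ref{lem:leading},
\[
    \epsilon^{2r}\,
    \bigl(\mathsf h_r^\sharp\Pi_{G^{(\epsilon)}}\bigr)
    (1+\epsilon b_1,\ldots,1+\epsilon b_n)
\]
is a polynomial in $\epsilon$ of degree at most $2r$, with constant term
$(\cL^r\Pi_G)(b)/r!$. For $\epsilon=1,\ldots,2r+1$ the point of evaluation
is small. One more interpolation completes the proof.
\end{proof}

\section{Powers of the Vandermonde Determinant and Fusion}
\label{sec:fusion}

In this section we reduce the permanent to $\Dys_\theta$ whenever $\theta$
is not an odd integer; this is Theorem~\ref{thm:per}. There are two steps.
First we read off Taylor coefficients of $V^\theta$ from Dyson's operator,
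where $V(y):=\prod_{i<j}(y_i-y_j)$. This is an algebraic form of the
short-time expansion of a heat kernel. Then we raise the exponent by fusing
particles. That step is modelled on Darboux's method, in which high Taylor
coefficients detect a branch point.

A linear functional $\varphi_j$ on power series in $\xi_j$ has \emph{order
at most $R$} if it depends only on the coefficients of
$1,\xi_j,\ldots,\xi_j^R$. We write
$\varphi:=\varphi_1\otimes\cdots\otimes\varphi_n$.

\begin{definition}\label{df:taylor}
Let $S$ be a finite set of positive integers. The discrete inputs of the
problem $\Tay_\theta(S)$ are a small vector $b$ of distinct
\emph{positions}, \emph{charges} $c_1,\ldots,c_n\in S$, and an integer $R$
in unary. Its coefficient inputs are the values $\varphi_j(\xi_j^m)$,
$0\leq m\leq R$, of functionals of order at most $R$. Its output is
$\varphi[E]$, where
\begin{equation}\label{eq:E}
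    E(\xi):=\prod_{i<j}
    \Bigl(1+\frac{\xi_i-\xi_j}{b_i-b_j}\Bigr)^{\theta c_ic_j}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:taylor}
We have $\Tay_\theta(\{1\})\leq\Dys_\theta$.
\end{lemma}

\begin{proof}
Let $\mathbf v:=\nabla\log|V|^\theta$, so that
$\cL=\frac12\nabla^2+\mathbf v\cdot\nabla$. Here
$E(\xi)=|V(b+\xi)|^\theta/|V(b)|^\theta$. By Taylor's formula, its
homogeneous component of degree $r$ is
\begin{equation}\label{eq:Er}
    E_r(\xi)=\frac1{r!}
    \bigl[(\xi\cdot\nabla+\xi\cdot\mathbf v)^r\,1\bigr]_{y=b}.
\end{equation}
Since $\varphi[E]=\sum_{r\leq nR}\varphi[E_r]$, it is enough to compute
$\varphi[E_r]$ for $r\leq nR$.

With parameters $t$ and $\sigma$, define
\[
    G_j(z):=\varphi_j\Bigl[
        \exp\Bigl(\sigma\xi_j(z-b_j)-\tfrac12t\sigma^2\xi_j^2\Bigr)\Bigr].
\]
This is a polynomial of degree at most $R$ in each of $z$, $t$, $\sigma$.
Consider
\[
    \Theta(t,\sigma):=\sum_{m=0}^r\frac{t^m}{m!}
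    \Bigl[\cL^m\prod_{j=1}^nG_j(y_j)\Bigr]_{y=b}.
\]
For given integers $t$ and $\sigma$, Hermite interpolation yields a single
polynomial $G$ of degree less than $n(2r+1)$ with
\[
    G\equiv G_j\pmod{(z-b_j)^{2r+1}},\qquad j=1,\ldots,n.
\]
The $b_j$ are distinct, so near $b$ the operator $\cL^m$ is a differential
operator of order $2m$ with smooth coefficients. We may therefore replace
$\prod_jG_j(y_j)$ by $\Pi_G(y)$ in $\Theta$. Thus $\Dys_\theta$ gives the
values of $\Theta$, and interpolation gives its coefficients.

A direct computation shows that
\[
    e^{-\sigma\xi\cdot y}\circ
    \bigl(\cL-\tfrac12\sigma^2\,\xi\cdot\xi\bigr)\circ e^{\sigma\xi\cdot y}
    =\cL+\sigma(\xi\cdot\nabla+\xi\cdot\mathbf v).
\]
Consequently,
\begin{align*}
    [t^r]\,\Theta
    &=\frac1{r!}\,\varphi\Bigl[
        \bigl(\cL-\tfrac12\sigma^2\,\xi\cdot\xi\bigr)^r
        e^{\sigma\xi\cdot(y-b)}\Bigr]_{y=b}\\
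    &=\frac1{r!}\,\varphi\Bigl[
        \bigl(\cL+\sigma(\xi\cdot\nabla+\xi\cdot\mathbf v)\bigr)^r\,1
        \Bigr]_{y=b}.
\end{align*}
By \eqref{eq:Er}, the coefficient of $t^r\sigma^r$ in $\Theta$ is
$\varphi[E_r]$.
\end{proof}

\begin{lemma}[Fusion]\label{lem:fusion}
Let $c,c'\in S$, and assume that $\gamma:=\theta cc'$ is not an integer.
Then
\[
    \Tay_\theta(S\cup\{c+c'\})\leq\Tay_\theta(S).
\]
\end{lemma}

\begin{proof}
Take an instance of the first problem, and let $J$ be the set of particles
of charge $c+c'$. Fix $\delta>0$ and an integer $m\geq0$. Replace each
$j\in J$ by the following two particles.
\begin{itemize}
\item A \emph{center} has position $b_j$, charge $c'$, variable $\xi_j$, and
functional $f\mapsto\varphi_j[(1-\xi_j/\delta)^{m-\gamma}f]$.
\item A \emph{satellite} has position $b_j+\delta$, charge $c$, variable
$\eta_j$, and functional
$f\mapsto\delta^m\binom{\gamma}{m}^{-1}[\eta_j^m]f$.
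\end{itemize}
The binomial coefficient is nonzero because $\gamma\notin\ZZ$. The other
particles are unchanged. Let $A(\delta,m)$ be the output of this instance of
$\Tay_\theta(S)$. We shall prove that
\begin{equation}\label{eq:double-limit}
    \lim_{m\to\infty}\ \lim_{\delta\downarrow0}A(\delta,m)=\varphi[E],
\end{equation}
and that both limits can be taken by interpolation.

\medskip
\noindent\emph{Step 1: a formula for $A$.}
Give each satellite an offset variable $\zeta_j$, and each other new
particle its offset variable $\xi_j$. Let $H(\xi,\zeta)$ be the product,
over all pairs of new particles coming from different old particles $i<j$,
of the factors
\[
    \Bigl(1+\frac{w-w'}{b_i-b_j}\Bigr)^{\theta\tilde c\tilde c'}.
\]
Here $w,w'$ are the offsets of the two new particles, and
$\tilde c,\tilde c'$ are their charges. The function $H$ is analytic near
the origin and does not depend on $\delta$. Charges add, so setting
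$\zeta_j=\xi_j$ in $H$ gives $E$. Thus we have a convergent expansion
\[
    H(\xi,\zeta)=\sum_{s\in\ZZ_{\geq0}^J}H_s(\xi)
    \prod_{j\in J}(\zeta_j-\xi_j)^{s_j},
    \qquad H_0=E.
\]

For $\delta$ near zero and $|\xi_j|,|\eta_j|<\delta/2$, the series
\eqref{eq:E} of the new instance is
\[
    \frac{H(\xi,\delta+\eta)}{H(0,\delta)}
    \prod_{j\in J}\Bigl(1+\frac{\eta_j-\xi_j}{\delta}\Bigr)^{\gamma}
    =\frac1{H(0,\delta)}\sum_sH_s(\xi)\prod_{j\in J}
    \delta^{s_j}\Bigl(1+\frac{\eta_j-\xi_j}{\delta}\Bigr)^{\gamma+s_j},
\]
where $\delta$ is added to every satellite coordinate. The sum converges
locally uniformly, so the functionals may be applied term by term. For a
single index $j$, we have
\[
    [\eta_j^m]\Bigl(1+\frac{\eta_j-\xi_j}{\delta}\Bigr)^{\gamma+s_j}
    =\binom{\gamma+s_j}{m}\delta^{-m}
    \Bigl(1-\frac{\xi_j}\delta\Bigr)^{\gamma+s_j-m}.
\]
It follows that
\begin{equation}\label{eq:A}
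    A(\delta,m)=\frac1{H(0,\delta)}\sum_s\,
    \prod_{j\in J}\pi_{s_j}(m)\cdot
    \varphi\Bigl[H_s(\xi)\prod_{j\in J}(\delta-\xi_j)^{s_j}\Bigr],
\end{equation}
where, for an integer $k\geq0$,
\[
    \pi_k(m):=\binom{\gamma+k}{m}\Big/\binom{\gamma}{m}
    =\prod_{h=1}^k\frac{\gamma+h}{\gamma+h-m}.
\]

\medskip
\noindent\emph{Step 2: the two limits.}
For fixed $m$, the number $\pi_k(m)$ is a polynomial in $k$. Hence
$\sum_sH_s(\xi)\prod_j\pi_{s_j}(m)w_j^{s_j}$ is analytic near
$(\xi,w)=(0,0)$. Substituting $w_j=\delta-\xi_j$ shows that \eqref{eq:A} is
analytic at $\delta=0$. Since $H(0,0)=1$, its value there is
\begin{equation}\label{eq:A0}
    A(0,m)=\sum_{s\in\{0,\ldots,R\}^J}\,\prod_{j\in J}\pi_{s_j}(m)\cdot
    \varphi\Bigl[H_s(\xi)\prod_{j\in J}(-\xi_j)^{s_j}\Bigr].
\end{equation}
Terms with some $s_j>R$ have dropped out because $\varphi_j$ has order at
most $R$. We have $\pi_0=1$, and $\pi_k(m)\to0$ as $m\to\infty$ for
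$k\geq1$. This proves \eqref{eq:double-limit}.

\medskip
\noindent\emph{Step 3: interpolation.}
By \eqref{eq:A0}, the product $A(0,m)\prod_{h=1}^R(\gamma+h-m)^n$ is a
polynomial in $m$ of degree at most $nR$. So the outer limit is determined
by the values at $m=0,\ldots,nR$.

Fix such an $m$, and put $T:=n(R+m)$. By its definition, $A(\delta,m)$ is a
combination of Taylor coefficients of total order at most $T$ of the new
series. Each of these is a polynomial of degree at most $T$ in the
reciprocals of the differences of the new positions. The coefficients of the
combination are $\delta^{m|J|}$ times polynomials in $1/\delta$ of degree at
most $T$. Therefore, with
\[
    D(\delta):=\delta^{2T}\prod_{i\neq j}(b_i-b_j+\delta)^T,
\]
the product $D(\delta)A(\delta,m)$ is a polynomial in $\delta$ of degree at
most $\deg D+T$.

Write $b=v/d$, and use polynomially many nodes $\delta=1/(dh)$,
$h=2,3,\ldots$. At these nodes $D\neq0$, and the new positions are distinct
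and form a small vector. Interpolation gives $A(0,m)$.
\end{proof}

Let $\Per$ be the problem of computing $\per(w)$, where the entries of the
$n\times n$ matrix $w$ are the coefficient inputs.

\begin{theorem}\label{thm:per}
If the positive rational number $\theta$ is not an odd integer, then
$\Per\leq\Dys_\theta$.
\end{theorem}

\begin{proof}
Write $\theta=p/q$ in lowest terms. We first find a charge $c$ such that
$\theta c^2$ is an even integer and
$\Tay_\theta(\{c\})\leq\Tay_\theta(\{1\})$.
\begin{itemize}
\item If $q=1$, then $p$ is even, and we take $c=1$.
\item If $q$ is even, we fuse the charges $j$ and $1$ for $j=1,\ldots,q-1$.
This is allowed because $\theta j\notin\ZZ$. We reach $c=q$, with
$\theta c^2=pq$.
\item If $q\geq3$ is odd, we first fuse $1$ and $1$. We then fuse $2j$ and
$2$ for $j=1,\ldots,q-1$, which is allowed because $4\theta j\notin\ZZ$. We
reach $c=2q$, with $\theta c^2=4pq$.
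\end{itemize}
In each case Lemma~\ref{lem:fusion} is used at most $q$ times, a number that
does not depend on the input.

Put $2e:=\theta c^2$. Take $b_j=j$ and $c_j=c$ for $j=1,\ldots,n$. Then
$E(\xi)=V(b+\xi)^{2e}/V(b)^{2e}$ is a polynomial of degree $R:=2e(n-1)$ in
each variable. Define
\[
    \varphi_j(\xi_j^m):=\sum_{i=1}^nw_{ji}\,(i-j)^m,\qquad0\leq m\leq R.
\]
On polynomials of degree at most $R$, this functional is a weighted sum of
evaluations at the points where $b_j+\xi_j=i$. Hence
\begin{equation}\label{eq:per}
    \varphi[E]=\sum_{i_1,\ldots,i_n=1}^n
    \Bigl(\frac{V(i_1,\ldots,i_n)}{V(1,\ldots,n)}\Bigr)^{2e}
    \prod_{j=1}^nw_{ji_j}
    =\per(w).
\end{equation}
Indeed, the ratio is $\pm1$ if $(i_1,\ldots,i_n)$ is a permutation, and is
zero otherwise. Lemma~\ref{lem:taylor} finishes the proof.
\end{proof}

\section{Hardness in the Exact, Algebraic, and Numerical Models}
\label{sec:hard}

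In this section we combine the reductions and prove
Theorem~\ref{thm:main}. The only missing step is to recover an exact moment
from one accurate value of the integral. The classical groups are treated
afterwards as a corollary.

By \eqref{eq:integral}, all monomial coefficients of $M_{N,k}$ are
nonnegative. So \eqref{eq:ones} gives
\begin{equation}\label{eq:bound}
    |M_{N,k}(a,b)|\leq\frac{(NB^2)^k}{k!}
    \qquad\text{whenever all }|a_i|,|b_i|\leq B.
\end{equation}
For the same reason, each first partial derivative of $I_N$ on
$[-1,1]^{2N}$ is bounded in modulus by its value at $(1^N,1^N)$, which is
$e^N$.

\begin{lemma}\label{lem:digits}
The problem $\Mom_\theta$ can be solved in polynomial time with one call to
$\Int_\theta$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $a$ and $b$ are integer vectors. Let
$B\geq1$ be an integer bounding their entries, and write
$M_j:=M_{N,j}(a,b)$. With $\theta=p/q$, formulas \eqref{eq:integral} and
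\eqref{eq:products} give
\[
    M_j=\sum_{|\mu|=j,\ l(\mu)\leq N}
    \frac{q^j\cdot p^jJ_\mu(a)\cdot p^jJ_\mu(b)}
         {p^{2j}\langle J_\mu,J_\mu\rangle\cdot p^jJ_\mu(1^N)}.
\]
Each numerator is an integer. For $j\leq k$, each denominator is a product
of $3j$ positive integers not exceeding $K:=(p+q)(N+k)$. Hence
$ZM_j\in\ZZ$ for $j\leq k$, where $Z:=(K!)^{3k}$ has polynomial length.

Set $\delta:=1/\bigl(8Z(NB^2)^{k+1}\bigr)$. The vectors $\delta Ba$ and
$b/B$ lie in $[-1,1]^N$, and
\[
    I_N(\delta Ba,b/B)=\sum_{j\geq0}\delta^jM_j .
\]
Ask for an approximation $\widetilde I$ of this number with error at most
$\delta^k/(8Z)$. By \eqref{eq:bound}, for every $j\leq k$,
\[
    \Bigl|\delta^{-j}\Bigl(\widetilde I-\sum_{i<j}\delta^iM_i\Bigr)-M_j\Bigr|
    \leq\frac1{8Z}+2\delta(NB^2)^{j+1}<\frac1{2Z}.
\]
Rounding to the nearest multiple of $1/Z$ gives $M_0,\ldots,M_k$ in turn.
\end{proof}

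\begin{theorem}\label{thm:main}
Let $\theta\neq1$ be a positive rational number. Hardness below refers to
polynomial-time Turing reductions.
\begin{enumerate}
\item The problems $\Mom_\theta$ and $\Jack_\theta$ are $\sP$-hard. The
second remains so for $x\in[\frac12,\frac32]^N$.
\item The problem $\Int_\theta$ is $\sP$-hard, even if the entries of $a$
are distinct and the entries of $b$ are distinct.
\item Suppose that the polynomials $P_\lambda(x_1,\ldots,x_N)$ have
arithmetic circuits over $\CC$ of size polynomial in $N+|\lambda|$, or that
the polynomials $M_{N,k}$ have such circuits of size polynomial in $N+k$.
Then $\mathrm{VP}=\mathrm{VNP}$ over $\CC$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\theta$ is not an odd integer, Theorems~\ref{thm:per} and
\ref{thm:dyson} give $\Per\leq\Ker_\theta$. If $\theta\geq3$ is an odd
integer, then $1/\theta$ is not an integer. The same theorems and
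Lemma~\ref{lem:kernel} then give $\Per\leq\Ker_{1/\theta}\leq\Ker_\theta$.
In both cases,
\[
    \Per\leq\Mom_\theta\leq\Jack_\theta .
\]
By Valiant's theorems, the permanent of $0$--$1$ matrices is $\sP$-complete
\cite{Val1}, and the permanent family is VNP-complete over $\CC$
\cite{Val2}. This proves (3) and the first sentence of (1).

For the second sentence of (1), choose the nodes $\epsilon$ in the proof of
Lemma~\ref{lem:jack} so that $|\epsilon a_i|\leq\frac12$ for all $i$. This
keeps their length polynomial.

Part (2) follows from (1) and Lemma~\ref{lem:digits}. To make the entries
distinct, move them within $[-1,1]$ by less than $2^{-m-1}/(2N3^N)$. By the
derivative bound after \eqref{eq:bound}, this changes $I_N$ by less than
$2^{-m-1}$.
\end{proof}

\begin{corollary}[Orthogonal and symplectic groups]\label{cor:classical}
The following problems are $\sP$-hard:
\begin{enumerate}
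\item evaluating a zonal polynomial at a positive definite rational diagonal
matrix;
\item computing
$\int_{O(N)}\bigl(\tr AOBO^{\mathsf T}\bigr)^k\,dO$ for rational diagonal
$A$ and $B$, with $k$ in unary;
\item computing \eqref{eq:orth} to $m$ digits, with $m$ in unary, for
rational diagonal $A$ and $B$ of norm at most $1$ with simple spectra.
\end{enumerate}
The same is true for their quaternionic analogues. In particular, unless
$\mathrm{FP}=\sP$, none of these quantities is a prefactor times a
determinant or Pfaffian of polynomial size whose entries and prefactor can
be evaluated in polynomial time, exactly in \textup{(1)} and \textup{(2)}
and to any requested number of digits in \textup{(3)}.
\end{corollary}

\begin{proof}
Take $\theta=\frac12$ and $\theta=2$ in Theorem~\ref{thm:main}. The integral
in (2) equals $k!\,M_{N,k}(a,b)$. Determinants and Pfaffians can be
evaluated in polynomial time.
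\end{proof}

\begin{remark}
Theorem~\ref{thm:main} concerns exact and high-precision evaluation in the
worst case. It does not exclude approximation with inverse polynomial error,
nor fast algorithms for fixed $N$ or for special shapes and spectra. The
proof uses the rationality of $\theta$ in Theorem~\ref{thm:per}. We do not
prove the circuit statement for irrational $\theta$.
\end{remark}

\appendix
\section{Technical Results}\label{app:tech}

We use the following published facts, with $\alpha=1/\theta$.

\medskip
\noindent\emph{The binomial formula} \cite{OO}.
For each $\mu$ with $l(\mu)\leq n$, the shifted Jack polynomial
$P^*_\mu\in\Lambda_n^*$ has degree $|\mu|$ and top homogeneous component
$P_\mu$. Consequently, the $P_\mu^*$ with $|\mu|\leq d$ form a basis of the
elements of $\Lambda_n^*$ of degree at most $d$. For $l(\lambda)\leq n$,
\begin{equation}\label{eq:binomial}
    \frac{P_\lambda(1+y_1,\ldots,1+y_n)}{P_\lambda(1^n)}
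    =\sum_{l(\mu)\leq n}\frac{P^*_\mu(\lambda)\,Q_\mu(y)}{(n\theta)_\mu}.
\end{equation}

\medskip
\noindent\emph{The Cauchy identity and duality}
\cite[Chapter~VI, Section~10]{Mac}.
For specializations $\rho$ and $\rho'$, as formal series graded by degree,
\begin{equation}\label{eq:cauchy}
    \sum_\mu P_\mu(\rho)Q_\mu(\rho')
    =\exp\Bigl(\theta\sum_{m\geq1}\frac{p_m(\rho)p_m(\rho')}m\Bigr).
\end{equation}
The automorphism $\omega$ with $\omega p_m=(-1)^{m-1}\alpha p_m$ satisfies
\begin{equation}\label{eq:duality}
    \omega P_\mu(\,\cdot\,;\theta)=Q_{\mu'}(\,\cdot\,;1/\theta),
    \qquad
    \omega Q_\mu(\,\cdot\,;\theta)=P_{\mu'}(\,\cdot\,;1/\theta).
\end{equation}

\medskip
\noindent\emph{The Laplace--Beltrami operator} \cite[Theorem~3.1]{Sta}.
In the notation of Section~\ref{sec:shift},
\begin{equation}\label{eq:LB}
    C_1^\sharp=\frac12\sum_ix_i^2\frac{\partial^2}{\partial x_i^2}
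    +\theta\sum_{i\neq j}\frac{x_i^2}{x_i-x_j}\frac{\partial}{\partial x_i}
    -\theta(n-1)\sum_ix_i\frac{\partial}{\partial x_i}.
\end{equation}

\medskip
\noindent\emph{The integral form} \cite{Sta,KS}.
Let $\mathsf a(s)$ and $\mathsf l(s)$ be the arm and leg of a cell $s$, and
set $J_\mu:=\prod_{s\in\mu}(\alpha\mathsf a(s)+\mathsf l(s)+1)\,P_\mu$. Then
\begin{equation}\label{eq:integral}
    \text{each monomial coefficient of $J_\mu$ lies in
    $\ZZ_{\geq0}[\alpha]$ and has degree at most $|\mu|$.}
\end{equation}
Moreover, $P_\mu(a)Q_\mu(b)=J_\mu(a)J_\mu(b)/\langle J_\mu,J_\mu\rangle$,
and
\begin{equation}\label{eq:products}
    \langle J_\mu,J_\mu\rangle=\prod_{s\in\mu}
    \bigl(\alpha\mathsf a(s)+\mathsf l(s)+1\bigr)
    \bigl(\alpha\mathsf a(s)+\mathsf l(s)+\alpha\bigr),
    \qquad
    J_\mu(1^N)=\alpha^{|\mu|}(N\theta)_\mu .
\end{equation}

\medskip
The next lemma is the method of Bl\"aser and Jindal \cite{BJ}, in the form
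that we need.

\begin{lemma}\label{lem:lift}
Let $F$ be a homogeneous symmetric function of degree $k\geq1$. Given
$p_1(\rho),\ldots,p_k(\rho)$, one can compute $F(\rho)$ from $k^2+1$
evaluations of $F$ at vectors of length $k$, by a procedure of the kind
described in Definition~\ref{df:reduction}.
\end{lemma}

\begin{proof}
Compute $e_1(\rho),\ldots,e_k(\rho)$ by Newton's identities, and set
\[
    f_0(z):=\prod_{i=1}^k(z-i),
    \qquad
    f_1(z):=\sum_{r=0}^k(-1)^re_r(\rho)z^{k-r}.
\]
The monic polynomial $f_0+t(f_1-f_0)$ has $k$ roots $a_i(t)$ that are power
series in $t$, with $a_i(0)=i$. By Lagrange inversion,
\[
    a_i(t)=i+\sum_{s\geq1}\frac{t^s}s\,[z^{s-1}]\psi_i(z)^s,
    \qquad
    \psi_i(z):=-\frac{z\,(f_1-f_0)(i+z)}{f_0(i+z)}.
\]
This formula involves no division by the inputs.

Let $\bar a_i(t)$ be the truncation of $a_i(t)$ to degree $k$. For
$r\leq k$,
\[
    e_r(\bar a(t))\equiv(1-t)\,e_r(1,\ldots,k)+t\,e_r(\rho)\pmod{t^{k+1}}.
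\]
Now $F$ is a polynomial of degree at most $k$ in $e_1,\ldots,e_k$. Hence
$F(\bar a(t))$ is congruent modulo $t^{k+1}$ to a polynomial of degree at
most $k$ whose value at $t=1$ is $F(\rho)$. The polynomial $F(\bar a(t))$
has degree at most $k^2$. Find it by interpolation, truncate it to degree
$k$, and set $t=1$.
\end{proof}

\section{Two Detailed Examples}\label{app:examples}

We first treat the unitary case. The statement is classical, and we include
it to complete the dichotomy.

\begin{proposition}\label{prop:unitary}
The problems $\Jack_1$, $\Mom_1$, and $\Int_1$ are solvable in polynomial
time.
\end{proposition}

\begin{proof}
At $\theta=1$ we have $P_\mu=Q_\mu=s_\mu$. Put $m_r:=\mu_r+N-r$, and let
$h_m$ denote the complete homogeneous symmetric polynomials. Then
\[
    s_\mu=\det[h_{m_r-N+i}]_{r,i=1}^N,
    \qquad
    (N)_\mu=\prod_{r=1}^N\frac{m_r!}{(N-r)!}.
\]
The first identity solves $\Jack_1$. The Cauchy--Binet formula gives
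\[
    \sum_{k\geq0}t^{k+\binom N2}M_{N,k}(a,b)
    =\prod_{i=0}^{N-1}i!\;\cdot\;
    \det\Bigl[\sum_{m\geq0}\frac{t^m}{m!}\,
    h_{m-N+i}(a)\,h_{m-N+j}(b)\Bigr]_{i,j=1}^N .
\]
Truncating the entries yields $M_{N,k}(a,b)$ in polynomial time, for all
rational $a$ and $b$. By \eqref{eq:bound}, the first $O(N+m)$ moments
determine $I_N$ within $2^{-m}$ on $[-1,1]^{2N}$.
\end{proof}

At $\theta=1$, Lemma~\ref{lem:fusion} never applies. The sum in
\eqref{eq:per} then appears with exponent $1$ in place of $2e$, and equals
$\det(w)$.

\begin{example}[One fusion in the zonal case]
Let $\theta=\frac12$. Consider two particles of charge $2$, with
$b_1-b_2=d$. Let $\varphi_1$ extract the coefficient of $\xi_1$, and let
$\varphi_2$ be evaluation at $0$. Then
$\varphi[E]=[\xi_1](1+\xi_1/d)^2=2/d$.

Split only the first particle into two particles of charge $1$, so that
$\gamma=\frac12$. Dropping the index, the new series at $\xi_2=0$ is
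\[
    \Bigl(1+\frac{\eta-\xi}\delta\Bigr)^{1/2}
    \Bigl(1+\frac\xi d\Bigr)\Bigl(1+\frac\eta{d+\delta}\Bigr).
\]
Applying the functionals of Lemma~\ref{lem:fusion} directly gives
\[
    A(\delta,0)=\frac1d,
    \qquad
    A(\delta,1)=[\xi]\Bigl(1+\frac\xi d\Bigr)
    \Bigl(1+\frac{2(\delta-\xi)}{d+\delta}\Bigr)
    \longrightarrow-\frac1d\quad\text{as }\delta\to0.
\]
These values agree with \eqref{eq:A0}, which here reads
\[
    A(0,m)=\frac2d-\frac1d\cdot\frac{3}{3-2m}.
\]
The two values determine this rational function, and its limit as
$m\to\infty$ is $2/d$.
\end{example}

\end{document}
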